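\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title{The relative Nullstellensatz over an arbitrary Banach Tate ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Nullstellensatz over a Banach Tate ring $A$ with no hypothesis on $A$: up to a finite purely inseparable extension, every field topologically of finite type over $A$ is a quotient of an \'etale $A$-algebra. Kedlaya and Mikami showed that these fields are all finite over $A$ under a hypothesis on all rational localizations of $A$. We show that it suffices to test $d$ variables, where $d$ bounds the residual transcendence degrees of $A$, and that this number is optimal. Over a nonarchimedean field, we determine exactly which bounds on the number of topological generators of $A$ make the hypothesis automatic.
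\end{abstract}

\maketitle

For any commutative ring $A$, Zariski's lemma shows that a field of finite type over $A$ is finite over some localization $A[1/f]$. All such fields are finite over $A$ exactly when $A$ is a Jacobson ring, and this can be tested on the polynomial ring in one variable \cite{Gol51, Kru51}. This paper concerns the analogous questions when $A$ is a \emph{Banach Tate ring}, that is, a commutative nonarchimedean Banach ring with a topologically nilpotent unit. The fields in question are then the quotients of the rings $A\langle T_1,\dots,T_n\rangle$ by maximal ideals. We call them \emph{tft fields} over $A$, for ``topologically of finite type''.

The closest earlier result is due to Kedlaya and Mikami \cite{KM25}. They say that $A$ has the \emph{weak Nullstellensatz property} if every field quotient of every rational localization of $A$ is finite over $A$. They prove that every tft field over such a ring is finite over it \cite[Theorem~2.6, Corollary~2.7]{KM25}. The property holds for affinoid algebras, for rings with a noetherian ring of definition whose reduction is Jacobson \cite[Proposition~3.6]{Lou17}, and for the rings attached to Fargues--Fontaine curves \cite[Theorem~3.7]{KM25}. Whether it can fail is left open in \cite[Remarks~2.4 and~4.1]{KM25}.

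Our main result (Theorem~\ref{T:main}) describes the tft fields over an arbitrary $A$. Each is a finite purely inseparable extension of a quotient of a ring obtained from $A$ by a rational localization, a finite \'etale extension, and a second rational localization. The middle step cannot be omitted (Proposition~\ref{P:etale needed}), so the literal analogue of Zariski's lemma is false. One consequence of the theorem is that every tft field over a perfectoid $\QQ_p$-algebra is a perfectoid field (Corollary~\ref{C:perfectoid}).

We then weaken the hypothesis needed for finiteness over $A$ itself. If the residual transcendence degrees of $A$ are at most $d$, it is enough to test the single ring $A\langle T_1,\dots,T_d\rangle$ (Theorem~\ref{T:d variables}). One might expect from the algebraic case that one variable always suffices. In fact, for every $d\geq 1$ there is such a ring for which the Nullstellensatz holds in $d-1$ variables and fails in $d$ variables (Theorem~\ref{T:sharp}). Finally, over a nonarchimedean field with residue field $k$, the hypothesis can be dropped for all Banach algebras with $\kappa$ topological generators if and only if $\kappa\leq 1$ or $\#k>\max\{\kappa,\aleph_0\}$ (Theorem~\ref{T:small}).

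Throughout, $A$ is a Banach Tate ring with a topologically nilpotent unit $\varpi$, and morphisms are continuous. The letter $K$ denotes a complete, nontrivially valued nonarchimedean field; when $A$ is a $K$-algebra we take $\varpi\in K$. For a Banach $A$-algebra $B$, we write $B^\circ$ and $B^{\circ\circ}$ for the power-bounded and the topologically nilpotent elements, and put $\widetilde{B}=B^\circ/B^{\circ\circ}$. Rings of definition are assumed to contain $\varpi$; every finite subset of $B^\circ$ lies in one. For a tuple $t=(t_1,\dots,t_n)$ in $B^\circ$, we write $A\{t\}$ for the image of $A\langle T_1,\dots,T_n\rangle\to B$, $T_i\mapsto t_i$, with the quotient topology. We use the open mapping theorem \cite[Theorem~1.1.9]{Ked19} freely.

The Gelfand spectrum $\calM(B)$ is the compact space of continuous multiplicative seminorms on $B$ taking a fixed value in $(0,1)$ at $\varpi$ (the given value, if $\varpi\in K$). The completed residue field at $y$ is $\calH(y)$. The spectrum is nonempty if $B\neq 0$. An element $b$ is a unit if and only if it vanishes nowhere on $\calM(B)$, and is topologically nilpotent if and only if $|b(y)|<1$ for all $y$ \cite[\S\S1.2--1.3]{Ber90}.

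\section{Finiteness criteria and Noether normalization}

The first three lemmas adapt \cite[Lemma~1.4.3]{Hub96} and \cite[Lemmas~1.3, 1.4, 2.1, 2.2]{KM25}. We prove them in the forms that we need.

\begin{lemma}\label{L:generators}
Let $B=A\{t_1,\dots,t_n\}$.
\begin{enumerate}
\item[(a)] If $t'\in B^n$ is close enough to $t$, then $B=A\{t'\}$.
\item[(b)] If there are monic $P_i\in A^\circ[X]$ with $P_i(t_i)\in B^{\circ\circ}$ for all $i$, then $B$ is finite over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_0$ be a ring of definition of $A$, containing the coefficients of the $P_i$ in case (b). The image $B_0$ of $A_0\langle T\rangle$ is a ring of definition of $B$. If $t_i'-t_i\in\varpi B_0$ for all $i$, then the map $A_0\langle T\rangle\to B_0$ given by $t'$ is surjective modulo $\varpi$, hence surjective. This proves (a). In (b), replacing each $P_i$ by a power, we may assume $P_i(t_i)\in\varpi B_0$. Then $B_0/\varpi B_0$ is a finite $A_0$-module, and lifts of its generators generate $B_0$ by successive approximation.
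\end{proof}

\begin{lemma}\label{L:fibre}
Let $L$ be a tft field over $A$, and let $y\in\calM(L)$ have image $\alpha\in\calM(A)$. Then $L_\alpha:=L\hotimes_A\calH(\alpha)$ is a nonzero finite $\calH(\alpha)$-algebra. In particular, only finitely many points of $\calM(L)$ lie over $\alpha$, and $\calH(y)$ is finite over $\calH(\alpha)$.
\end{lemma}
\begin{proof}
Put $H=\calH(\alpha)$ and write $L=A\langle T\rangle/\frakm$. Then $L_\alpha=H\langle T\rangle/\frakm H\langle T\rangle$ is an affinoid algebra. It is nonzero because it maps to $\calH(y)$. The field $L$ contains the fraction field of $A/\ker\alpha$, which is dense in $H$, so $L$ has dense image in $L_\alpha$.

Suppose $L_\alpha$ has positive dimension. It then has a quotient $R$ which is a one-dimensional domain. By \cite[Corollary~6.1.2/2]{BGR84}, $R$ is finite over a subring $H\langle X\rangle$, hence free of some rank $e\geq 1$. The norm $R\to H\langle X\rangle$ is continuous and sends $X$ to $X^e$. An element of $H\langle X\rangle$ at distance less than $1$ from $X^e$ is neither zero nor a unit. The same therefore holds for all elements of $R$ near $X$. This is impossible, since $R$ has a dense subfield.
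\end{proof}

\begin{lemma}\label{L:local}
In the situation of Lemma~\ref{L:fibre}, there is a rational localization $A\to A'$ such that $L$ embeds over $A$ into a field which is finite over $A'$. If $L$ is a nonarchimedean field, then $L$ itself is finite over $A'$.
\end{lemma}
\begin{proof}
Write $L=A\{t_1,\dots,t_n\}$, and let $F\subset L$ be the fraction field of the image of $A$. By Lemma~\ref{L:fibre}, there are monic $P_i\in F[X]$, with coefficients of absolute value at most $1$ at $\alpha$, such that $|P_i(t_i)|<1$ at every point over $\alpha$. Write all the coefficients as $a_j/a_0$ with $a_j,a_0\in A$. For large $N$, the rational subset $\{|a_j|,|\varpi^N|\leq|a_0|\}$ contains $\alpha$. Intersect it with a rational neighbourhood of $\alpha$ which misses the image of the compact set $\bigcup_i\{|P_i(t_i)|\geq 1\}\subset\calM(L)$. Let $A'$ be the resulting rational localization.

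By Lemma~\ref{L:generators}(b), $L\hotimes_A A'$ is finite over $A'$. It maps to $\calH(y)$, so it has a field quotient, and $L$ embeds in that quotient. If $L$ is a nonarchimedean field, then $\calH(y)=L$ is such a quotient.
\end{proof}

\begin{lemma}[Residual Noether normalization]\label{L:noether}
Let $k$ be a subfield of $\widetilde{A}$, and let $B=A\{t_1,\dots,t_n\}$ be nonzero. There are $e\geq 0$, elements $g_1,\dots,g_e\in A^\circ[t_1,\dots,t_n]$, and a point $y\in\calM(B)$ such that $B$ is finite over $A\{g_1,\dots,g_e\}$ and the residues of the $g_j$ in $\widetilde{\calH(y)}$ are algebraically independent over $k$.
\end{lemma}
\begin{proof}
The subring $k[\tilde t_1,\dots,\tilde t_n]$ of $\widetilde{B}$ is finite over a polynomial subring $k[\tilde g_1,\dots,\tilde g_e]$. Lift the $\tilde g_j$ to elements $g_j\in A^\circ[t]$. Lemma~\ref{L:generators}(b), applied over $A\langle X_1,\dots,X_e\rangle$, shows that $B$ is finite over $A\{g\}$.

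For nonzero $h\in k[\tilde g]$, let $Z_h$ be the set of $y\in\calM(B)$ such that $h$ has nonzero image in $\widetilde{\calH(y)}$. This set is closed, and it is nonempty because a lift of $h$ is not topologically nilpotent. Since $Z_h\cap Z_{h'}=Z_{hh'}$, compactness gives a point lying in every $Z_h$.
\end{proof}

\section{Unconditional relative Nullstellensatz}

The given generators of a tft field need not be algebraic over $A$. We show that, up to inseparability, they can be moved to generators which are. The main point is to find equations with invertible Jacobian. After that we algebraize by Newton's method, as in \cite{Elk73} and \cite[\S1.7]{Hub96}.

\begin{theorem}[Relative Nullstellensatz]\label{T:main}
Let $A$ be any Banach Tate ring and $L$ a tft field over $A$. Let $F\subset L$ be the fraction field of the image of $A$.
\begin{enumerate}
\item[(a)] There are $s_1,\dots,s_n\in L^\circ$, separable algebraic over $F$, such that $L':=A\{s_1,\dots,s_n\}$ is a field and $L/L'$ is finite and purely inseparable.
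\item[(b)] The map $A\to L'$ factors as
\[
A\to A_1\to A_2\to A_3\to L',
\]
where $A\to A_1$ and $A_2\to A_3$ are rational localizations, $A_1\to A_2$ is finite \'etale, and $A_3\to L'$ is surjective.
\end{enumerate}
In particular, $L$ is finite over $A_3$, and is a quotient of $A_3$ if it has characteristic $0$.
\end{theorem}
\begin{proof}
Write $L=A\langle T_1,\dots,T_n\rangle/\frakm=A\{t\}$. Fix $\alpha$ in the image of $\calM(L)\to\calM(A)$ and put $H=\calH(\alpha)$. We first find a subfield $L'=A\{s_1,\dots,s_n\}$, with $L/L'$ finite and purely inseparable, such that
\begin{equation}\label{E:jacobian}
\text{there are } f_1,\dots,f_n\in A\langle T\rangle \text{ with } f_i(s)=0 \text{ and } \det\Bigl(\frac{\partial f_i}{\partial T_j}(s)\Bigr)\neq 0.
\end{equation}

Suppose that $L$ has characteristic $0$. We claim that $s=t$ works. Otherwise the gradients at $t$ of the elements of $\frakm$ span a proper subspace of $L^n$, so they are all orthogonal to a nonzero vector $\lambda$. We may assume $\lambda_1=1$. Lift the $\lambda_i$ to $\Lambda_i\in A\langle T\rangle$ with $\Lambda_1=1$. The derivation $D=\sum_i\Lambda_i\,\partial/\partial T_i$ preserves $\frakm$. It therefore induces an $H$-linear derivation of $L_\alpha=H\langle T\rangle/\frakm H\langle T\rangle$, whose commutator with multiplication by $t_1$ is the identity. By Lemma~\ref{L:fibre}, $L_\alpha$ has finite nonzero dimension over $H$. Taking traces gives a contradiction, since $H$ has characteristic $0$.

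Suppose that $L$ has characteristic $p$. Put $L_j=A\{t_1^{p^j},\dots,t_n^{p^j}\}$. Then $L$ is finite over $L_j$, so $L_j$ is a field, and $L^{p^j}\subset L_j$. By the open mapping theorem, $L$ is isomorphic as a Banach $A$-module to a direct sum of $[L:L_j]$ copies of $L_j$. Applying $\hotimes_A H$ and Lemma~\ref{L:fibre} gives
\[
[L:L_j]\leq\dim_H L_\alpha .
\]
Hence $L_j=L_{j+1}$ for some $j$. Take $L'=L_j$ and $s_i=t_i^{p^j}$. There are $h_i\in A\langle T\rangle$ with $s_i=h_i(s_1^p,\dots,s_n^p)$. The series $f_i=T_i-h_i(T_1^p,\dots,T_n^p)$ satisfy \eqref{E:jacobian}, as their Jacobian matrix at $s$ is the identity.

We now move $s$. Let $J$ be the matrix in \eqref{E:jacobian}, and let $O$ be a ring of definition of $L'$ containing the $s_i$. By Taylor expansion, for large $N$ we have
\begin{equation}\label{E:newton}
\varpi^{-N}J^{-1}f(s+\varpi^N Z)\in Z+\varpi\,O\langle Z_1,\dots,Z_n\rangle^n .
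\end{equation}
Fix such an $N$ for which Lemma~\ref{L:generators}(a) applies to every point of $s+\varpi^N O^n$. Condition \eqref{E:newton} remains true, with the same $J$ and $N$, when $f$ is replaced by a sufficiently close tuple of polynomials $f'\in A[T]^n$. By the contraction principle on $O^n$, the tuple $f'$ has a zero $s'\in s+\varpi^N O^n$. Its Jacobian matrix at $s'$ lies in $J(1+\varpi M_n(O))$, so is invertible. Thus $\Omega_{F(s')/F}=0$, which means that the finitely generated extension $F(s')/F$ is finite separable. Since $L'=A\{s'\}$, replacing $s$ by $s'$ proves (a).

For (b), choose a primitive element $\theta$ of $F(s)/F$. After multiplying $\theta$ by a suitable element of $A$, we can lift its minimal polynomial to a monic $P\in A[X]$. The discriminant $\Delta$ of $P$ is nonzero in $L'$. Write $s_i=b_i(\theta)/b$, with $b_i\in A[X]$ and with $b\in A$ nonzero in $L'$. Choose $M$ such that $\varpi^M/\Delta$ and $\varpi^M/b$ are power-bounded in $L'$, and put
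\[
A_1=A\Bigl\langle\frac{\varpi^M}{\Delta}\Bigr\rangle,\qquad
A_2=A_1[X]/(P),\qquad
A_3=A_2\Bigl\langle\frac{b_1}{b},\dots,\frac{b_n}{b},\frac{\varpi^M}{b}\Bigr\rangle .
\]
Then $A_2$ is finite \'etale over $A_1$, and $X\mapsto\theta$ defines a morphism $A_3\to L'$. Its image contains $A\{s\}=L'$.
\end{proof}

\begin{corollary}\label{C:perfectoid}
Let $A$ be a perfectoid $\QQ_p$-algebra. Every tft field over $A$ is a perfectoid field, and is finite over a rational localization of $A$.
\end{corollary}
\begin{proof}
Rational localizations and finite \'etale extensions of perfectoid algebras are perfectoid \cite[Theorems~3.6.14, 3.6.21]{KL15}. By Theorem~\ref{T:main}, a tft field over $A$ is thus the quotient of a perfectoid $\QQ_p$-algebra by a maximal ideal. Every such quotient is a perfectoid field: see \cite[Remark~4.1]{KM25}, which deduces this from \cite{BS22} and \cite[Theorem~4.2]{Ked18}. The last assertion follows from Lemma~\ref{L:local}.
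\end{proof}

In general the finite \'etale step is needed. The example below uses a nonuniform Banach field, in the spirit of those in \cite[\S8.3]{FGK11} and \cite[\S2]{Ked18}.

\begin{proposition}\label{P:etale needed}
For every $K$, there are a Banach $K$-algebra $A$ and a field quotient $L$ of $A\langle T\rangle$ which is not finite over any rational localization of $A$.
\end{proposition}
\begin{proof}
Let $R$ be the completion of $K^\circ[[z]][\varpi^{-1},z^{-1}]$ for the submultiplicative norm
\[
\Bigl\|\sum_n a_nz^n\Bigr\|=\sup_n\,|a_n|\,(1+\max\{0,-n\}).
\]
The Gauss norm $\eta=\sup_n|a_n|$ is a continuous multiplicative norm on $R$. The element $z$ is power-bounded. Its inverse is not, but has spectral radius $1$. Every point of $\calM(R)$ therefore takes the value $1$ on $z$, as well as on the units of $K^\circ[[z]]$. A polynomial of Gauss norm $1$ has the form $z^mu+v$ with $u\in K^\circ[[z]]^\times$ and $\|v\|<1$, so every point agrees with $\eta$ on $K[z]$. Thus $R$ contains $K(z)$, and the spectral seminorm on $K(z)$ is $\eta$.

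Put $w=z+z^{-1}$, let $A$ be the closure of $K(w)$ in $R$, and let $L=A\{z\}\subset R$. A point of $\calM(A)$ is bounded by $\eta$ on the field $K(w)$, so equals $\eta$. The quadratic extension $K(z)/K(w)$ has residue degree $2$ for $\eta$. Hence $z\notin A$, and $\eta$ extends uniquely from $K(w)$ to $K(z)$. Since $K(z)$ is dense in $L$, we get $\calM(L)=\{\eta\}$ as well. As $\eta$ is a norm, both $A$ and $L$ are fields.

Suppose $L$ is finite over a rational localization $A'$ of $A$. The field $A$ is dense in $A'$ and closed in $R$, so the image of $A'$ in $L$ is $A$. Thus $L$ is topologically a finite direct sum of copies of $A$, and its dense subspace $A\oplus Az$ is all of $L$. The automorphism $z\mapsto z^{-1}$ of $L/A$ is then continuous. This makes $z^{-1}$ power-bounded in $L$, hence in $R$, a contradiction.
\end{proof}

\begin{remark}
This $A$ is a field whose spectrum is one point, and it does not have the weak Nullstellensatz property. So, contrary to an assertion in \cite[Remark~2.4]{KM25}, a one-point spectrum does not suffice for that property.
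\end{remark}

\section{Finiteness over the base}

\begin{definition}
We say that $A$ has \emph{residual dimension at most $d$} if there is a subfield $k\subset\widetilde{A}$ such that $\widetilde{\calH(\alpha)}$ has transcendence degree at most $d$ over $k$ for every $\alpha\in\calM(A)$.
\end{definition}

Lemma~\ref{L:local} recovers the theorem of Kedlaya and Mikami that the weak Nullstellensatz property is equivalent to condition (a) below. In finite residual dimension, much less needs to be checked.

\begin{theorem}\label{T:d variables}
Let $A$ be a Banach Tate ring of residual dimension at most $d$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every tft field over $A$ is finite over $A$.
\item[(b)] Every field quotient of $A\langle T_1,\dots,T_d\rangle$ is finite over $A$.
\item[(c)] For all $f_0,\dots,f_d\in A$ and $N\geq 0$, every field quotient of the rational localization $A\langle f_1/f_0,\dots,f_d/f_0,\varpi^N/f_0\rangle$ is finite over $A$.
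\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b) and (c). Let $L$ be a tft field, and choose $g_1,\dots,g_e$ and $y$ as in Lemma~\ref{L:noether}. By Lemma~\ref{L:fibre} we have $e\leq d$. The field $L$ is finite over $A\{g_1,\dots,g_e\}$, so this ring is a field. Hence (b) implies (a).

Assume (c). By Lemma~\ref{L:local}, it suffices to prove (a) when $L$ is a quotient of a rational localization $A\langle a_1/a_0,\dots,a_n/a_0\rangle$. Apply Lemma~\ref{L:noether} to the generators $a_i/a_0$. Then $g_j=f_j/f_0$ with $f_j\in A$ and $f_0$ a power of $a_0$. Put $f_j=0$ for $e<j\leq d$. For large $N$, the ring in (c) maps to $L$, and $L$ is finite over its image. That image is a field, so it is finite over $A$.
\end{proof}

\begin{lemma}\label{L:affinoid}
Let $A$ be a Banach $K$-algebra and $L$ a tft field over $A$. Suppose there is a morphism from $A$ to a $K$-affinoid algebra $C$ such that the images of $\calM(L)$ and $\calM(C)$ in $\calM(A)$ meet. Then $L$ is finite over $K$.
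\end{lemma}
\begin{proof}
Let $\beta\in\calM(C)$ lie over a common point $\alpha$. The $K$-affinoid algebra $L\hotimes_A C$ maps to $L_\alpha\otimes_{\calH(\alpha)}\calH(\beta)$, so is nonzero. The field $L$ embeds into any of its field quotients, and these are finite over $K$ \cite[Corollary~6.1.2/3]{BGR84}.
\end{proof}

We say that a Banach $K$-algebra has \emph{$\kappa$ topological generators} if it has a dense $K$-subalgebra generated by at most $\kappa$ elements. The counting argument in the next proof is that of Amitsur \cite{Ami56}. Uncountable residue fields also appear in Gleason's Nullstellensatz for perfectoid Tate algebras \cite{Gle22}.

\begin{theorem}\label{T:small}
Let $k$ be the residue field of $K$ and let $\kappa$ be a cardinal. The following are equivalent.
\begin{enumerate}
\item[(a)] For every Banach $K$-algebra $A$ with $\kappa$ topological generators, every tft field over $A$ is finite over $A$.
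\item[(b)] Either $\kappa\leq 1$ or $\#k>\max\{\kappa,\aleph_0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (b). Let $L$ be a tft field over $A$, and choose $g_1,\dots,g_e$ and $y$ as in Lemma~\ref{L:noether}. If $e=0$ we are done, so suppose $e\geq 1$.

The field $L$ is dense in $\calH(y)$, so $\calH(y)$ has a dense $K$-subspace $V$ of dimension at most $\max\{\kappa,\aleph_0\}$. As $c$ runs through representatives of $k$ in $K^\circ$, the elements $(g_1-c)^{-1}$ have $k$-linearly independent residues. Elements of $V$ with the same residues are $K$-linearly independent. Hence $\#k\leq\max\{\kappa,\aleph_0\}$, and (b) forces $\kappa\leq 1$.

So $A$ has a dense subalgebra $K[t]$. Let $\alpha$ be the image of $y$. By Lemma~\ref{L:fibre}, $\widetilde{\calH(\alpha)}$ is transcendental over $k$, so $\alpha$ gives a point of type $2$ on the affine line. Such a point is the restriction of the Gauss norm of $C=K'\langle (t-a)/b\rangle$, for some finite extension $K'/K$ and some $a,b\in K'$ with $b\neq 0$. Since $\alpha$ is continuous, $K[t]\to C$ extends to $A$. By Lemma~\ref{L:affinoid}, $L$ is finite over $K$. This proves (a).

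Now suppose (b) fails. Let $P_i\in K^\circ[t]$ be monic lifts of the monic irreducible polynomials in $k[t]$ other than $t$. Let $A$ be the completion of $K[t][P_i^{-1}:i]$ for the Gauss norm $\eta$. Evaluation at $0$ is continuous on this ring, so $t$ is not a unit in $A$. Every point of $\calM(A)$ has $|P_i|=1$ for all $i$. At a point where also $|t|=1$, the residue of $t$ is transcendental over $k$, so the point is $\eta$. Thus $A\langle 1/t\rangle$ has spectrum $\{\eta\}$. Its maximal ideal contracts to the zero ideal of $A$, which is not maximal.

The algebra $A$ has $\max\{\#k,\aleph_0\}$ topological generators. It remains to see that two suffice when $k$ is countable. Index the $P_i$ by the positive integers, put $g=\sum_i\varpi^i/P_i$, and let $A'$ be the closure of $K[t,g]$ in $A$. If $P_1,\dots,P_{n-1}$ are units in $A'$, then
\[
P_n\cdot\varpi^{-n}\Bigl(g-\sum_{i<n}\varpi^i/P_i\Bigr)
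\]
is an element of $P_nA'$ at distance less than $1$ from $1$. So $P_n$ is a unit in $A'$. By induction $A'=A$.
\end{proof}

\begin{remark}
By Theorem~\ref{T:small}, every Banach $K$-algebra acquires the weak Nullstellensatz property after completed base change to any extension of $K$ with large enough residue field.

The theorem also bears on the question about perfectoid rings in \cite[Remark~4.1]{KM25}. Let $K$ be a perfectoid field. If $k$ is uncountable, every perfectoid $K$-algebra with countably many topological generators has the property. On the other hand, for any $k$, the completion of $K[t^{1/p^\infty}][P_i^{-1}:i]$ for the Gauss norm fails to have it, by the argument just given. This algebra is perfectoid, being a completed direct limit of rational localizations of $K\langle t^{1/p^\infty}\rangle$.
\end{remark}

\section{Optimality of the number of variables}

In this section the residue field $k$ of $K$ is countable (possibly finite), and $d\geq 1$. Put $t=(t_1,\dots,t_d)$ and $S=K\langle\varpi t_1,\dots,\varpi t_d\rangle$. Let $\eta\in\calM(S)$ be the Gauss norm with all $|t_i|=1$.

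We construct a Banach $S$-algebra whose spectrum meets the unit polydisc only in $\eta$ and is covered by affinoids away from $\eta$. Its norm is chosen so that functions are quasi-analytic along many arcs leaving $\eta$. This will prevent $\eta$ from becoming Zariski closed when only $d-1$ variables are adjoined.

\begin{lemma}\label{L:arc}
Let $E$ be a finite extension of $K(t)$ with an absolute value $|\cdot|_0$ extending $\eta$. Let $g_1,\dots,g_{d-1}\in E$ satisfy $|g_j|_0\leq 1$. Then $|\cdot|_0$ belongs to a family $(|\cdot|_s)_{s\in[0,1]}$ of absolute values on $E$, extending that of $K$, with the following properties.
\begin{enumerate}
\item[(a)] For each nonzero $h\in K[t,g]$, the function $\log|h|_s$ is convex and Lipschitz on $[0,1]$.
\item[(b)] We have $|g_j|_s\leq 1$ for all $j$ and $s$.
\item[(c)] We have $\log|t_i|_s=\lambda_is$ for constants $\lambda_i$, at least one of which is positive.
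\end{enumerate}
\end{lemma}
\begin{proof}
Choose a transcendence basis of $k(\tilde g)/k$ among the residues $\tilde g_j$. Complete it by some of the $\tilde t_i$ to a transcendence basis of the residue field of $E$. At least one $\tilde t_i$ is needed. Fix such an $i$, and let $z_1,\dots,z_{d-1}\in E$ be the elements giving the other members of the basis. Then $E$ is finite over $K(z,t_i)$.

Embed $E$ isometrically in a complete algebraically closed field, and let $K'$ be the closure in it of the algebraic closure of $K(z)$. The residue field of $K'$ contains the $\tilde g_j$ but not $\tilde t_i$. So $EK'$ is the function field of a smooth projective curve $Y$ over $K'$, and its absolute value is a point $\xi\in Y^{\mathrm{an}}$ of type $2$. On the residue curve at $\xi$, the $\tilde g_j$ are constant and $\tilde t_i$ has a pole $v$.

We use the following standard facts \cite[\S\S2--3 and Theorem~5.15]{BPR13}. The tangent direction $v$ at $\xi$ is represented by the skeleton of an open annulus with $\xi$ at one end. Along this skeleton, including $\xi$, the function $\log|h|$ is continuous and piecewise affine with finitely many pieces, for each nonzero rational function $h$. It is convex if $h$ has no poles on the annulus, and affine if $h$ has no zeros there either. If $|h(\xi)|=1$, its initial slope is $-\operatorname{ord}_v(\tilde h)$.

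Shrink the annulus towards $\xi$ so that it contains no zero or pole of $t_1,\dots,t_d$ or of the nonzero $g_j$. A short enough initial segment of the skeleton, parametrized affinely by $[0,1]$, then satisfies (a)--(c).
\end{proof}

\begin{definition}\label{D:arcs}
Up to isomorphism, there are countably many pairs $(\ell,\bar g)$ with $\ell/k(\tilde t)$ finite separable and $\bar g\in\ell^{d-1}$. For each pair, choose a primitive element $\bar\theta$ of $\ell$ and a monic lift $\Phi\in K(t)[X]$ of its minimal polynomial. Then $E=K(t)[X]/(\Phi)$ is a field to which $\eta$ extends uniquely, with residue field $\ell$. Choose lifts $g_j\in E$ of the $\bar g_j$, and a family of absolute values as in Lemma~\ref{L:arc}. We call these families \emph{the arcs}, and list them as $\gamma_1,\gamma_2,\dots$.

Also choose $P_1,P_2,\ldots\in K^\circ[t]$ whose reductions are all the nonzero polynomials over $k$. For $n\geq 1$ and $1\leq i\leq d$, put
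\[
\Pi_n=(P_1\cdots P_n)^n,\qquad
W_{i,n}=\{|t_1|,\dots,|t_{i-1}|\leq 1,\ |\varpi t_i^n|\geq 1\}\subset\calM(S).
\]
The affinoid domains $W_{i,n}$ increase with $n$, and together they cover the complement of the unit polydisc.
\end{definition}

\begin{lemma}\label{L:polynomials}
For each $n$, there is $Q_n\in K^\circ[t]$ such that:
\begin{enumerate}
\item[(a)] $|Q_n(\eta)|=1$, and $|Q_n|\leq\max\{|\Pi_n|,|\varpi|^2\}$ on the unit polydisc;
\item[(b)] $|Q_n|\geq 1$ on $W_{1,n},\dots,W_{d,n}$;
\item[(c)] $|Q_n|\geq 1$ along $\gamma_1,\dots,\gamma_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $G=\sum_it_i^{N_i}$, where the positive integers $N_d,\dots,N_1$ are chosen in this order as follows. For $i<j$ we require $N_i>nN_j$, and also $N_i\lambda_i>N_j\lambda_j$ for each of the first $n$ arcs on which $\lambda_i>0$. On $W_{i,n}$ the term $t_i^{N_i}$ strictly dominates the others, so $|G|\geq|\varpi|^{-1/n}>1$ there. On $\gamma_l$ with $l\leq n$, the first term with $\lambda_i>0$ strictly dominates for $s>0$. So $\log|G|_s=c_ls$ with $c_l>0$.

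Take $Q_n=G^M(\Pi_n+\varpi^2G^M)$ with $M$ large. Then (a) is clear, and (b) holds because $\Pi_n$ is bounded on $\calM(S)$. For (c), we may assume that $Mc_l$ exceeds the Lipschitz constant of $\log|\Pi_n|_s$ on $\gamma_l$ for every $l\leq n$. Then $|\Pi_n|_s=|\varpi^2G^M|_s$ for at most one $s$. Hence $|\Pi_n+\varpi^2G^M|_s\geq|\Pi_n|_s$ for all other $s$, and for all $s$ by continuity. Since $|\Pi_n|_0=1$, we obtain $\log|Q_n|_s\geq Mc_ls+\log|\Pi_n|_s\geq 0$.
\end{proof}

\begin{definition}\label{D:algebra}
Choose $w_n\geq 2^n$ such that $\log|Q_n|_s$ is $2^{-n}w_n$-Lipschitz on each of $\gamma_1,\dots,\gamma_n$. For a finitely supported multi-index $\nu$, put $w(\nu)=\sum_nw_n\nu_n$. The function $\phi(x)=x/\log(e+x)$ is increasing and subadditive on $[0,\infty)$, and $\phi(x)/x\to 0$ as $x\to\infty$. Let $\calT$ be the completion of $S[U_1,U_2,\dots]$ for the submultiplicative norm
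\[
\Bigl\|\sum_\nu a_\nu U^\nu\Bigr\|=\max_\nu\,\|a_\nu\|\,e^{\phi(w(\nu))}.
\]
For the rest of this section, $A$ is the quotient of $\calT$ by the closure of the ideal generated by the elements $Q_nU_n-\varpi$.
\end{definition}

\begin{lemma}\label{L:spectrum}
Restriction identifies $\calM(A)$ with
\[
\mathcal{X}=\{\alpha\in\calM(S):|Q_n(\alpha)|\geq|\varpi|\text{ for all }n\},
\]
preserving completed residue fields. The only point of $\mathcal{X}$ in the unit polydisc is $\eta$. Every other point lies in the image of $\calM(C)$ for some morphism from $A$ to a $K$-affinoid algebra $C$.
\end{lemma}
\begin{proof}
Each $U_n$ has spectral radius $1$ in $\calT$, and $S[Q_n^{-1}:n\geq 1]$ has dense image in $A$. So $\calM(A)$ injects into $\mathcal{X}$, with the same completed residue fields. Conversely, let $C$ be a Banach $S$-algebra with power-multiplicative norm whose spectrum maps into $\mathcal{X}$. Then $Q_n\in C^\times$ and $\|\varpi/Q_n\|\leq 1$ for all $n$, so $S\to C$ extends to $A$. Taking $C=\calH(\alpha)$ proves the first assertion.

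By Lemma~\ref{L:polynomials}(a), $\eta\in\mathcal{X}$. At any other point $\alpha$ of the unit polydisc, the residues of the $t_i$ are algebraically dependent over $k$. So $|P_j(\alpha)|<1$ for some $j$, and $|\Pi_n(\alpha)|\to 0$. Then $|Q_n(\alpha)|<|\varpi|$ for large $n$, and $\alpha\notin\mathcal{X}$.

Finally, a point of $\mathcal{X}\setminus\{\eta\}$ lies in some $W_{i,n}$. By Lemma~\ref{L:polynomials}(b), $\mathcal{X}\cap W_{i,n}$ is cut out in $W_{i,n}$ by the finitely many conditions $|Q_m|\geq|\varpi|$ with $m<n$. It is thus a Laurent domain in $\calM(S)$. Its affinoid algebra $C$ is reduced, so the supremum norm defines its topology \cite[Corollary~7.3.2/10, Theorem~6.2.4/1]{BGR84}. The first paragraph now gives $A\to C$.
\end{proof}

Fix one of the arcs, with its field $E$ and its elements $g_j$. There is $b\in(0,1]$ such that $|\cdot|_s$ restricts to a point of $\mathcal{X}$ for every $s\in[0,b]$. Indeed, Lemma~\ref{L:polynomials}(c) takes care of all but finitely many of the defining inequalities, and the others are strict at $s=0$. For such $s$, the substitutions $U_n\mapsto\varpi/Q_n$ and $T_j\mapsto g_j$ map $A\langle T_1,\dots,T_{d-1}\rangle$ to the completion of $E$ for $|\cdot|_s$. Let $y_s$ be the resulting point of $\calM(A\langle T_1,\dots,T_{d-1}\rangle)$.

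The next lemma deduces quasi-analyticity from a rate of approximation. This idea goes back to Bernstein and Beurling, and the last step of the proof is the one in Osgood's uniqueness criterion. For related phenomena among nonarchimedean analytic elements, see \cite{Esc03}.

\begin{lemma}[Quasi-analyticity]\label{L:quasi-analytic}
If $f\in A\langle T_1,\dots,T_{d-1}\rangle$ vanishes at $y_0$, then it vanishes at $y_a$ for every $a\in(0,b)$.
\end{lemma}
\begin{proof}
After scaling, we may lift $f$ to a series $\sum_\nu a_\nu U^\nu$ with $a_\nu\in S\langle T\rangle$ and $\|a_\nu\|\leq e^{-\phi(w(\nu))}$. Put $u(s)=-\log|f(y_s)|\in[0,\infty]$. We assume $u(a)<\infty$ and prove $u(0)<\infty$.

Given $J>0$, keep only the finitely many terms with $w(\nu)\leq J$, approximate their coefficients closely by polynomials, and make the above substitutions. We obtain $f_J\in E$ such that, for every $s\in[0,b]$, we have $|f_J|_s\leq 1$ and $f_J$ is within $e^{-\phi(J)}$ of $f(y_s)$. Put
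\[
R_J=\prod_nQ_n^{\lfloor J/w_n\rfloor}.
\]
Then $R_Jf_J\in K[t,g]$. Let $C_n$ be the Lipschitz constant of $\log|Q_n|_s$ on our arc. By the choice of the weights, $C:=\sum_nC_n/w_n$ is finite. The function $r(s)=\log|R_J|_s$ is $CJ$-Lipschitz.

Put $c=(8C+1/(b-a))^{-1}$. We claim that for all large integers $j$,
\begin{equation}\label{E:step}
0\leq s'\leq s\leq a,\quad s-s'\leq c/j,\quad u(s)\leq 2^j
\qquad\Longrightarrow\qquad u(s')\leq 2^{j+1}.
\end{equation}
Take $J=j2^{j+2}$, so that $\phi(J)>2^{j+1}$ for large $j$. Then $-\log|f_J|_s=u(s)$, and in particular $f_J\neq 0$. The function $h(s)=\log|R_Jf_J|_s$ is convex by Lemma~\ref{L:arc}(a), and $h\leq r$ on $[0,b]$. Therefore
\[
h(b)-h(s)\leq r(b)-r(s)+u(s)\leq CJ(b-s)+2^j .
\]
By convexity, $h(s)-h(s')\leq(s-s')(CJ+2^j/(b-a))$. It follows that
\[
-\log|f_J|_{s'}=r(s')-h(s')\leq 2^j+\frac{c}{j}\Bigl(2CJ+\frac{2^j}{b-a}\Bigr)\leq 2^{j+1}.
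\]
As this is less than $\phi(J)$, the left side equals $u(s')$. This proves \eqref{E:step}.

Start at $s=a$ with $j$ large, and apply \eqref{E:step} for $j,j+1,\dots$ in turn. Since $\sum_jc/j$ diverges, we reach $s'=0$ after finitely many steps.
\end{proof}

\begin{theorem}\label{T:sharp}
Let $K$ have countable residue field, and let $d\geq 1$. There is a Banach $K$-algebra $A$ of residual dimension at most $d$ with the following properties.
\begin{enumerate}
\item[(a)] Every field quotient of $A\langle T_1,\dots,T_{d-1}\rangle$ is finite over $K$.
\item[(b)] Some maximal ideal of $A\langle T_1,\dots,T_d\rangle$ contracts to a nonmaximal ideal of $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $A$ as in Definition~\ref{D:algebra}. By Lemma~\ref{L:spectrum}, it has residual dimension at most $d$.

For (a), suppose that $L=A\{x_1,\dots,x_{d-1}\}$ is a field which is not finite over $K$. By Lemmas~\ref{L:affinoid} and~\ref{L:spectrum}, all of $\calM(L)$ lies over $\eta$. In particular $K(t)\subset L$. The space $\calM(L)$ is finite by Lemma~\ref{L:fibre}, and connected by Shilov's idempotent theorem \cite[\S7.4]{Ber90}. So it is a single point $y$, and an element of $L$ is topologically nilpotent as soon as it has absolute value less than $1$ at $y$.

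The residue field of $L$ at $y$ is finite over $k(\tilde t)$. Choose a power $q$ of the characteristic exponent of $k$ such that the residues $\bar g_j$ of the $x_j^q$ are separable over $k(\tilde t)$, and put $\ell=k(\tilde t,\bar g)$. Let $\bar\theta$, $\Phi$, $E$, $g$ and the arc be those attached to $(\ell,\bar g)$ in Definition~\ref{D:arcs}.

We claim that $\Phi$ has a root in $L$ with residue $\bar\theta$. Choose $\theta_0\in L$ with this residue and put $\epsilon=-\Phi(\theta_0)/\Phi'(\theta_0)$. Then $|\epsilon(y)|<1$ and
\[
\Phi(\theta_0+\epsilon Z)=\epsilon\,\Phi'(\theta_0)\Bigl(Z-1+\sum_{m\geq 2}c_mZ^m\Bigr),\qquad |c_m(y)|<1 .
\]
The finitely many $c_m$ are topologically nilpotent. In a ring of definition containing them, they generate an ideal some power of which lies in $(\varpi)$. So the iteration $Z\mapsto 1-\sum_mc_mZ^m$ converges in that ring, which proves the claim.

We may thus regard $E$ as a subfield of $L$, with $y$ inducing $|\cdot|_0$ and with each $g_j-x_j^q$ topologically nilpotent. Then $g_j\in L^\circ$, and Lemma~\ref{L:generators}(b) shows that $L$ is finite over
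\[
L'=A\{g_1,\dots,g_{d-1}\}=A\langle T_1,\dots,T_{d-1}\rangle/\frakm' .
\]
So $L'$ is also a tft field which is not finite over $K$, and all of $\calM(L')$ lies over $\eta$. The point $y$ pulls back to $y_0$, since the two agree on the dense subring generated over $K$ by $t$, $U$ and $T$. Hence $\frakm'$ vanishes at $y_0$. By Lemma~\ref{L:quasi-analytic}, $y_a\in\calM(L')$ for $0<a<b$. But $y_a$ does not lie over $\eta$, by Lemma~\ref{L:arc}(c). This contradiction proves (a).

For (b), let $B$ be the rational localization of $A$ defined by $|t_1|,\dots,|t_d|\leq 1$. It is a quotient of $A\langle T_1,\dots,T_d\rangle$, and $\calM(B)=\{\eta\}$ by Lemma~\ref{L:spectrum}. Its maximal ideal contracts to $\ker\eta$. The ring $A/\ker\eta$ contains the polynomial ring $K[t]$, so by (a) it is not a field.
\end{proof}

\section{A final remark}

\begin{remark}
Theorem~\ref{T:sharp} shows that $d$ cannot be replaced by $d-1$ in Theorem~\ref{T:d variables}(b), already over $\QQ_p$. It also shows that, without a bound on the residual dimension, the hypothesis of \cite[Theorem~2.6]{KM25} cannot be restricted to rational localizations defined by any fixed number of inequalities.

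The construction uses the countability of $k$ twice, to list the arcs and to list the polynomials $P_n$. When $k$ is uncountable, Theorem~\ref{T:small} shows that a similar example would need at least $\#k$ topological generators. We have not decided whether the test in one variable suffices for all Banach algebras over such a field.
\end{remark}

\end{document}
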